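\documentclass[aps,prd,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\vz}{\mathbf{z}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{Nonadiabatic quantum Vlasov equation in spinor QED:\\ attainable states and the complete relation to the adiabatic equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The states that a homogeneous electric field can create from the Dirac vacuum are determined up to arbitrarily small error, and with them the complete relation between the nonadiabatic and adiabatic quantum Vlasov equations. For arbitrary polarization, the ten nonadiabatic kinetic equations reduce to one equation for a complex three-vector. It is proved that every state of this form with finite pair density can be approximated by the action of an arbitrarily weak pulse. The approximation holds on the whole momentum space and includes any prescribed energy moment that is finite for the target. Consequently the nonadiabatic and adiabatic distributions are restricted only by one explicit pointwise inequality, and every spin-resolved spectrum of finite density allowed by the Pauli principle can be approached. In scalar QED the corresponding statement about the two distributions is false, because analyticity links different momenta. The out-of-phase behavior of the nonadiabatic spinor and scalar spectra is traced to the mismatch between the initial and final vacua.
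\end{abstract}

\maketitle

\section{INTRODUCTION}

That an electric field can create electron-positron pairs from the vacuum has been known since the work of Sauter, Heisenberg and Euler, and Schwinger \cite{Sauter,HE,Schwinger}. The natural scale of the effect is $E_{\rm cr}=m^2/|q|$, where $m$ and $q$ are the mass and charge of the electron and $\hbar=c=1$. Progress in laser technology has drawn attention to how the pairs are distributed in momentum and spin, and to how far this distribution can be shaped \cite{Review}.

For homogeneous fields the usual tools are the quantum Vlasov equation (QVE) \cite{Kluger,Schmidt}, the Dirac-Heisenberg-Wigner formalism \cite{BGR}, and the ten kinetic equations for arbitrary polarization \cite{AKK}. They give the adiabatic distribution $F$, which counts the pairs left if the field is suddenly switched off \cite{Ilderton}. This distribution depends sensitively on the pulse shape through interference \cite{DD}. Solitonic fields place an exact zero in it at one chosen momentum \cite{KS,Soliton}. Hebenstreit \cite{Inverse} posed the inverse problem of producing a prescribed spectrum and treated a one-dimensional example by numerical optimization. To our knowledge, it has not been established which spectra can be approached.

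The nonadiabatic QVE (NAQVE) counts particles in the fixed initial basis and gives a different distribution $f$. It was introduced for scalar QED in Ref.~\cite{KS} and related asymptotically to the QVE in Ref.~\cite{HKS}. Li and Li \cite{LL} derived the spinor equation for linear polarization, found an instantaneous relation to the QVE, and reported an unexplained out-of-phase behavior of the spinor and scalar spectra. Li, Jiang and Li \cite{LJL} extended the equation and the relation to three-component fields, with ten unknowns. These instantaneous relations express $f$ through $F$ and a further unknown, the pair correlation. They do not tell us which pairs of spectra $(f,F)$ occur. Since one function $\mathbf A(t)$ drives all modes, there might also be constraints linking different momenta. We show that spinor QED has no such constraint that survives small errors, whereas scalar QED does.

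Our proof builds on ensemble control of spins \cite{LK,BCR,RABS}. The scheme of reversing the free evolution with two equal chirped pulses, and then using commutators and polynomial approximation, is taken from Li and Khaneja \cite{LK} and from Robin, Augier, Boscain and Sigalotti \cite{RABS}. The double-chirp echo itself comes from magnetic resonance \cite{Conolly}. The closest result, in Ref.~\cite{RABS}, concerns two-level systems with one bounded real control and a compact parameter set, on which the transition frequency varies by a factor less than three. The Dirac sea has four levels per mode and contains all frequencies above $2m$, so multiphoton resonances cannot be avoided. Moreover, accuracy on a compact set says nothing about the number of pairs created outside it. The main new step is an inversion pulse whose unwanted pairs have small total number and energy.

The paper is organized as follows. Section~\ref{sec:two} derives the reduced NAQVE. In Sec.~\ref{sec:three}, subsection~\ref{A} gives the inequality and states the main results, subsection~\ref{B} constructs the inversion pulse, subsection~\ref{C} generates all propagators, and subsection~\ref{D} treats states and spectra. Section~\ref{sec:four} compares spinor and scalar QED, and Sec.~\ref{sec:five} contains a summary and discussion. Three auxiliary estimates are proved in the Appendix.

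\section{Derivation of the nonadiabatic QVE for arbitrary polarization}
\label{sec:two}

We work in the temporal gauge and write $\va(t)=q\mathbf A(t)$. A \emph{pulse} is a smooth function $\va(t)$ on $[t_0,t_f]$ that vanishes near $t_0$ and equals a constant $\va_f$ near $t_f$. It is \emph{closed} if $\va_f=0$. The Hamiltonian of the mode $\kk$ is $\bm\alpha\cdot(\kk-\va)+\beta m$, in the Dirac representation. Put
\[
\omega=\sqrt{\kk^2+m^2},\qquad \omega_t=\sqrt{[\kk-\va(t)]^2+m^2},\qquad \omega_f=\omega_{t_f}.
\]
The fixed basis is reached with the Foldy-Wouthuysen matrix \cite{FW} $S_\kk=(\omega+m+\beta\bm\alpha\cdot\kk)/\sqrt{2\omega(\omega+m)}$. In this basis the Hamiltonian is
\begin{equation}\label{H}
H=\Omega\beta+\bm\alpha\cdot\vb,\qquad
\Omega=\omega-\frac{\kk\cdot\va}{\omega},\qquad
\vb=-M\va,\qquad
M=1-\frac{\kk\kk^{\mathsf T}}{\omega(\omega+m)} .
\end{equation}
The matrix $M$ has eigenvalues $1,1,m/\omega$, and $\Omega^2+\vb^2=\omega_t^2$. These coefficients agree with those of Ref.~\cite{LJL}.

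Let $U(\kk)$ be the propagator of $H$ from $t_0$, and define
\begin{equation}
J=U\beta U^\dagger,\qquad N=H/\omega_t .
\end{equation}
The matrix $(1-J)/2$ projects on the evolved Dirac sea and determines the state. Its upper left $2\times2$ block $\mathsf n$ is the spin-resolved nonadiabatic distribution. The instantaneous vacuum is $J=N$, and we write $N_f$ for $N$ at $t_f$. The spin-averaged distributions of the NAQVE and the QVE are given by
\begin{equation}\label{fF}
1-2f=\tfrac14\tr(\beta J),\qquad 1-2F=\tfrac14\tr(NJ).
\end{equation}
Let $|X|$ denote the operator norm and $|X|_2^2=\frac14\tr X^\dagger X$, so that $|X|_2\le|X|\le2|X|_2$. Since $J^2=N^2=1$,
\begin{equation}\label{dist}
2\sqrt f=|J-\beta|_2,\qquad 2\sqrt F=|J-N|_2 .
\end{equation}

The ten matrices $i\beta$, $i\alpha_j$, $\beta\alpha_j$ and $\alpha_i\alpha_j$ $(i<j)$ span a Lie algebra $\mathfrak g\cong\mathfrak{so}(5)$ containing $iH$. Hence $U$ lies in the corresponding compact connected group $G\cong Sp(2)$, and $J$ lies on the six-dimensional orbit
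\begin{equation}
\mathcal O=\{g\beta g^\dagger:g\in G\}\cong Sp(2)/U(2).
\end{equation}
To obtain coordinates on $\mathcal O$, let $\Phi_+$ and $\Phi_-$ be the upper and lower blocks of the last two columns of $U$. Then $Z=\Phi_+\Phi_-^{-1}$ obeys $i\dot Z=2\Omega Z+\bm\sigma\cdot\vb-Z(\bm\sigma\cdot\vb)Z$. Because
\[
(\bm\sigma\cdot\vz)(\bm\sigma\cdot\vb)(\bm\sigma\cdot\vz)=2(\vb\cdot\vz)\,\bm\sigma\cdot\vz-(\vz\cdot\vz)\,\bm\sigma\cdot\vb ,
\]
the solution has the spin-triplet form $Z=\bm\sigma\cdot\vz$ with $\vz\in\mathbb C^3$. The NAQVE becomes
\begin{equation}\label{Riccati}
i\dot\vz=2\Omega\vz+\vb-2(\vb\cdot\vz)\vz+(\vz\cdot\vz)\vb,\qquad \vz(t_0)=0,
\end{equation}
\begin{equation}
\mathsf n=\frac{ZZ^\dagger}{1+ZZ^\dagger},\qquad
f=\frac{|\vz|^2+|\vz\cdot\vz|^2}{1+2|\vz|^2+|\vz\cdot\vz|^2}.
\end{equation}
These are six real equations in place of ten. The coordinate $\vz$ has poles where an occupation number reaches one, so in the proofs we use the regular variables $U$ and $J$.

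For a field along a fixed unit vector, $\va=a(t)\ve$, put
\begin{equation}
v=\frac{\kk\cdot\ve}{\omega},\quad c=|M\ve|=\sqrt{1-v^2},\quad
\tau_1=\frac{\bm\alpha\cdot M\ve}{c},\quad \tau_2=i\tau_1\beta,\quad \tau_3=\beta .
\end{equation}
The $\tau_j$ obey the Pauli algebra, and $c\,\omega\ge m$ is the transverse energy. Now $H=(\omega-va)\tau_3-ca\,\tau_1$. With $B(t)=\int_{t_0}^ta\,dt'$ and $t_0=0$, we can write
\begin{equation}\label{two}
U=e^{-i(\omega t-vB)\tau_3}\begin{pmatrix}\bar y&x\\-\bar x&y\end{pmatrix},\qquad
i\dot x=Qy,\quad i\dot y=\bar Qx,\qquad Q=-c\,a\,e^{2i(\omega t-vB)} .
\end{equation}
Here $f=|x|^2$ and $|[U,\beta]|=2|x|$. This is the NAQVE of Ref.~\cite{LL} in amplitude form.

\section{Relation between the NAQVE and QVE in spinor QED}
\label{sec:three}

We first derive a pointwise restriction on $f$ and $F$. We then show, by constructing suitable fields, that it is the only one.

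\subsection{Relate NAQVE to QVE by a sharp inequality}\label{A}

At a given time choose $\ve$ along $\va(t)$, or arbitrarily if $\va(t)=0$. Then
\begin{equation}
N=\tau_3\cos\theta-\tau_1\sin\theta,\qquad
\cos\theta=\frac{m^2+\kk\cdot(\kk-\va)}{\omega\,\omega_t},\qquad 0\le\theta<\pi .
\end{equation}
With $s_j=\frac14\tr(\tau_jJ)$, Eq.~(\ref{fF}) reads
\begin{equation}\label{rel}
1-2f=s_3,\qquad 1-2F=s_3\cos\theta-s_1\sin\theta .
\end{equation}
This is the instantaneous relation of Refs.~\cite{LL,LJL}, with $s_1$ the pair correlation. Every real unit combination of $\tau_1$ and $\tau_3$ has norm one, so $s_1^2+s_3^2\le1$. Eliminating $s_1$ gives
\begin{equation}\label{ineq}
(f-F)^2-2\zeta\,(f+F-2fF)+\zeta^2\le0,\qquad \zeta=\sin^2(\theta/2).
\end{equation}

To state the converse, fix $\delta>0$ and $\ell\ge0$. We call a pulse \emph{weak} if
\begin{equation}
|\mathbf E(t)|\le\delta E_{\rm cr},\qquad |\va(t)|\le\max(\delta m,|\va_f|)\qquad\text{for all }t .
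\end{equation}
For functions of momentum we use the norm
\begin{equation}
\|X\|^2=\int\omega^\ell\,|X(\kk)|^2\,d^3k .
\end{equation}
By Eq.~(\ref{dist}), $\|J-N\|^2$ is comparable to the pair density if $\ell=0$, and to the energy density of the pairs if $\ell=1$. It is finite after every pulse by Eq.~(\ref{E1}).

Let $\mathcal G$ be the group of continuous maps $U:\mathbb R^3\to G$ with $\|[U,\beta]\|<\infty$. We say that $U_n\to U$ in $\mathcal G$ if the convergence is uniform on compact sets and $\|[U_n-U,\beta]\|\to0$. Let $\mathcal G_\ve$ be the subgroup of maps $u_0+i\sum_ju_j\tau_j$ whose real coefficients are invariant under rotations about $\ve$. Propagators of closed pulses lie in $\mathcal G$, and in $\mathcal G_\ve$ if the field is along $\ve$.

\medskip\noindent\textbf{Theorem 1.} \emph{The propagators of weak closed pulses are dense in $\mathcal G$. Those of weak closed pulses along $\ve$ are dense in $\mathcal G_\ve$.}

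\medskip\noindent\textbf{Theorem 2.} \emph{Fix $\va_f$, and evaluate all quantities at the end of the pulse.}

\emph{(a) A measurable map $J_*:\mathbb R^3\to\mathcal O$ is a limit, $\|J_n-J_*\|\to0$, of states created by weak pulses if and only if $\|J_*-N_f\|<\infty$.}

\emph{(b) For measurable $f_*,F_*:\mathbb R^3\to[0,1]$, there are weak pulses with}
\[
\|\sqrt{f_n}-\sqrt{f_*}\|+\|\sqrt{F_n}-\sqrt{F_*}\|\to0
\]
\emph{if and only if $\int\omega^\ell F_*\,d^3k<\infty$ and $(f_*,F_*)$ obeys Eq.~(\ref{ineq}) almost everywhere. If $\va_f$ is a multiple of $\ve$ and the targets are symmetric about $\ve$, pulses along $\ve$ suffice.}

\emph{(c) Let $\va_f=0$, and let $\mathsf n_*$ be a measurable Hermitian $2\times2$ matrix function with $0\le\mathsf n_*\le1$ and $\int\omega^\ell\tr\mathsf n_*\,d^3k<\infty$. There are weak pulses with $\int\omega^\ell|\mathsf n_n-\mathsf n_*|\,d^3k\to0$.}

\emph{For continuous targets in (a) and (b), the convergence can also be made uniform on compact sets.}
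\medskip

The necessary conditions hold for pulses of any strength, so strong fields do not enlarge the set of approachable states. Part (a) also shows that no further continuous constraint can be imposed on the six variables of Eq.~(\ref{Riccati}). In the rest of this section we set $m=1$.

\subsection{Invert a ball of momenta by a weak chirped field}\label{B}

We prove the following statement. For any $\Lambda>1$, $0<\eta<1$ and $\ve$, there is a weak closed pulse along $\ve$ whose final amplitudes satisfy
\begin{equation}\label{inv}
|y|\le\eta\quad\text{for }\omega\le\Lambda,\qquad\qquad
\int_{\omega>\Lambda}\omega^\ell|x|^2\,d^3k\le\eta .
\end{equation}

Choose $h>0$ so that the integral of $\omega^\ell$ over the shell $\Lambda<\omega<\Lambda+2h$ is at most $\eta/2$. As $|x|\le1$, this shell needs no further attention. Let $g$ be real, smooth and compactly supported in $(0,\Lambda+h)$, with $g=1$ near $[1,\Lambda]$. On $0\le t\le(\Lambda+h)T$ take
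\begin{equation}\label{chirp}
a=\dot B,\qquad B=\lambda\,g(\nu)\sin\varphi,\qquad \nu=\frac tT,\qquad \varphi=\frac{t^2}{T},\qquad T=\frac{\Gamma}{\lambda^2}.
\end{equation}
We keep $\Gamma$ fixed and take $\lambda$ small. Below, $C$ denotes constants that may depend on $\Lambda,h,g,\Gamma$, but not on $\kk$, $\lambda$ or the parameter $L$ introduced later. The function $B$ and each of its time derivatives are $O(\lambda)$, so the pulse is weak for small $\lambda$.

Expanding $e^{-2ivB}$ to first order in Eq.~(\ref{two}) gives
\begin{equation}\label{expand}
Q=-c\Big[\lambda\sum_{j=\pm1}u_j(\nu)e^{i\Psi_j}+\lambda^2\sum_{j=0,\pm2}u_j(\nu)e^{i\Psi_j}\Big]+O(\lambda^3),
\qquad \Psi_j=2\omega t+j\varphi .
\end{equation}
Here $u_{\pm1}=\nu g\pm g'/(2iT)$, and the other $u_j$ come from $-2ivB\dot B=-iv\,d(B^2)/dt$. All $u_j$ have uniformly bounded size and total variation.

We use van der Corput's estimates \cite{Stein}. On an interval where $\dot\Psi$ is monotone, $|\int ue^{i\Psi}dt|$ is at most a universal constant times $\sup|u|+\int|\dot u|\,dt$, divided either by $\min|\dot\Psi|$ or by $\min|\ddot\Psi|^{1/2}$. In our case $\dot\Psi_j=2(\omega+j\nu)$ and $\ddot\Psi_j=2j/T$. Over any time interval, the terms of Eq.~(\ref{expand}) therefore contribute as follows:
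\begin{itemize}
\item the terms $j=0,1,2$ give at most $C\lambda$, since $\dot\Psi_j\ge2$;
\item the two-photon term $j=-2$ gives at most $C\lambda^2\sqrt T\le C\lambda$, even at resonance;
\item the remainder, which contains all higher resonances, gives at most $C\lambda^3T\le C\lambda$.
\end{itemize}
Thus, for every $\kk$ and every interval $I$,
\begin{equation}\label{split}
Q=Q_0+Q_1,\qquad Q_0=-c\lambda u_{-1}e^{i\Psi_{-1}},\qquad
\Big|\int_IQ_1\,dt\Big|\le C\lambda,\qquad |Q|\le C\lambda .
\end{equation}

First let $\omega\ge\Lambda+2h$. Then $\dot\Psi_{-1}\ge2h$, so $K(t)=\int_0^tQ\,dt'$ obeys $|K|\le C\lambda$. Equation~(\ref{E2}) gives $|x|\le C\lambda+C\lambda^3T\le C\lambda$. Equation~(\ref{E1}) gives a second bound, $|x|\le C_n\lambda^{-1}\omega^{-n}$ for every $n$. Taking the powers $3/4$ and $1/4$ of the two bounds,
\begin{equation}
|x|\le C_n'\,\lambda^{1/2}\omega^{-n/4}.
\end{equation}
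With $n$ large and $\lambda$ small, this proves the second inequality in Eq.~(\ref{inv}).

Now let $\omega\le\Lambda$. The one-photon resonance occurs at $t_*=\omega T$. Divide the pulse into three parts at $t_*\pm L\sqrt T$. On the first part use the antiderivative $K=\int_0^tQ\,dt'$, and on the last use $K=-\int_t^{t_f}Q\,dt'$. In both cases $|K|\le C\lambda T/|t-t_*|$. Hence
\begin{equation}
\sup|K|\le\frac{C\lambda\sqrt T}{L}\le\frac CL,\qquad
\int|K|^2|Q|\,dt\le\frac{C\lambda^3T^{3/2}}{L}\le\frac CL .
\end{equation}
By Eq.~(\ref{E2}), for large $L$ the propagators of these two parts are within $C/L$ of diagonal unitary matrices.

On the middle part put $t=t_*+\sqrt T\,r$ with $|r|\le L$. For small $\lambda$ we have $g=1$ there, and
\begin{equation}
\sqrt T\,Q_0=-\kappa\,e^{i\omega^2T}e^{-ir^2}+O(L/\sqrt T),\qquad
\sqrt\Gamma\le\kappa=c\,\omega\sqrt\Gamma\le\Lambda\sqrt\Gamma .
\end{equation}
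By Eqs.~(\ref{split}) and (\ref{E3}), dropping $Q_1$ and the error term changes the propagator by at most $C_L\lambda$. The constant phase is removed by a diagonal conjugation. What remains is the Landau-Zener problem with coupling $\kappa e^{-ir^2}$. On the whole line its diagonal amplitude has modulus $e^{-\pi\kappa^2/2}$ \cite{Zener}. Restricting it to $|r|\le L$ changes this modulus by at most $C/L$, by Eq.~(\ref{E2}) with $|K|\le C/|r|$. Altogether,
\begin{equation}
|y|\le e^{-\pi\Gamma/2}+C/L+C_L\lambda\qquad(\omega\le\Lambda).
\end{equation}
Choosing first $\Gamma$ large, then $L$ large, and then $\lambda$ small completes the proof of Eq.~(\ref{inv}).

\subsection{Generate all propagators by an echo}\label{C}

Let $\mathcal S$ be the closure in $\mathcal G$ of the propagators of weak closed pulses. For the second part of Theorem~1, only pulses along $\ve$ are admitted. Multiplication in $\mathcal G$ is continuous, by $[UV,\beta]=U[V,\beta]+[U,\beta]V$ and dominated convergence. Since weak closed pulses can be concatenated, $\mathcal S$ is closed under products. It contains the free evolution $D(t)=e^{-i\beta\omega t}$ for $t\ge0$.

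\emph{Reversal of the free evolution.} Let $R$ be the propagator of the pulse in Eq.~(\ref{inv}). For $\omega\le\Lambda$ it is within $2\eta$ of an off-diagonal $SU(2)$ matrix $R_0$. Such a matrix obeys $R_0^2=-1$ and $R_0\beta=-\beta R_0$, whatever its phase. Hence $R_0D(t/2)R_0=-D(-t/2)$, and the product
\begin{equation}
P=[R\,D(t/2)\,R]^2\in\mathcal S
\end{equation}
satisfies $|P-D(-t)|\le8\eta$ on the ball. Outside the ball, $|[P,\beta]|\le4|[R,\beta]|=8|x|$. Therefore
\begin{equation}
\|[P,\beta]\|^2\le(16\eta)^2\int_{\omega\le\Lambda}\omega^\ell\,d^3k+64\eta .
\end{equation}
Letting $\Lambda\to\infty$ and $\eta\to0$ sufficiently fast gives $P\to D(-t)$ in $\mathcal G$. So $D(t)\in\mathcal S$ for every real $t$.

\emph{First generators.} Let $\mathcal B$ be the Banach algebra of bounded continuous matrix functions with finite norm $\sup|X|+\|[X,\beta]\|$. Convergence in $\mathcal B$ of $G$-valued maps implies convergence in $\mathcal G$. Define
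\begin{equation}
\mathfrak l=\{X\in\mathcal B:\ X(\kk)\in\mathfrak g,\ \ e^{tX}\in\mathcal S\ \text{for all real }t\}.
\end{equation}
The Trotter and commutator product formulas converge in any Banach algebra, so $\mathfrak l$ is a closed real Lie algebra. For $\vu\in\mathbb C^3$ write
\begin{equation}
Y(\vu)=i\bm\alpha\cdot\operatorname{Re}\vu-\beta\bm\alpha\cdot\operatorname{Im}\vu
=i\begin{pmatrix}0&\bm\sigma\cdot\vu\\ \bm\sigma\cdot\bar\vu&0\end{pmatrix}.
\end{equation}

Consider the pulse $\va=\varepsilon a_1(t)\ve$, with $a_1$ real, smooth and compactly supported. Its interaction-picture propagator $W_\varepsilon$ is the propagator multiplied on both sides by factors $D$. Thus $W_\varepsilon\in\mathcal S$ for small $|\varepsilon|$. The perturbation in Eq.~(\ref{H}) is bounded uniformly in $\kk$, and the Dyson series gives $W_\varepsilon=1+\varepsilon X+O(\varepsilon^2)$ uniformly, with
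\begin{equation}\label{X}
X=i\hat a_1(0)\,v\beta+Y\big(\hat a_1(2\omega)M\ve\big),\qquad
\hat a_1(\xi)=\int a_1(t)e^{i\xi t}\,dt .
\end{equation}
By Eq.~(\ref{E1}) and the rapid decay of $\hat a_1$, the commutator of the remainder with $\beta$ is also $O(|\varepsilon|\omega^{-n})$. The geometric mean of the two bounds is $O(|\varepsilon|^{3/2}\omega^{-n/2})$. Hence $W_\varepsilon=1+\varepsilon X+O(|\varepsilon|^{3/2})$ in $\mathcal B$. It follows that $(W_{t/n})^n\to e^{tX}$, and so $X\in\mathfrak l$.

Since $X$ depends continuously on $a_1$ in the Schwartz topology, $X\in\mathfrak l$ for all real Schwartz functions $a_1$. We may therefore prescribe $\hat a_1$ near $0$ and on $[2,\infty)$ independently. This gives
\begin{equation}
iv\beta\in\mathfrak l,\qquad Y\big(\chi(\omega)M\ve\big)\in\mathfrak l
\end{equation}
for every admitted direction $\ve$ and every smooth, complex, compactly supported $\chi$.

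\emph{All compactly supported generators.} The identity $[iv\beta,Y(\vu)]=Y(2iv\vu)$ lets us multiply $\chi$ by any polynomial in the admitted components of $\kk/\omega$. Powers of $\omega$ can be absorbed in $\chi$.

For arbitrary polarization, Weierstrass approximation on a fixed ball now gives $Y(pM\ve)\in\mathfrak l$ for every continuous, complex, compactly supported function $p(\kk)$. As $M$ is invertible, $Y(\vu(\kk))\in\mathfrak l$ for every continuous compactly supported $\vu$. The remaining four directions of $\mathfrak g$ follow from
\[
[i\alpha_i,i\alpha_j]=-2\alpha_i\alpha_j\quad(i\ne j),\qquad [i\alpha_1,\beta\alpha_1]=-2i\beta ,
\]
where one factor is multiplied by the desired coefficient and the other by a cutoff equal to one on its support. Thus $\mathfrak l$ contains every continuous, compactly supported, $\mathfrak g$-valued function.

For pulses along $\ve$, polynomials in $\omega$ and $\kk\cdot\ve$ approximate every continuous axially symmetric function on a ball. As $c>0$, the same argument gives all continuous, compactly supported, axially symmetric multiples of $i\tau_1$, $i\tau_2$ and $i\tau_3$.

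\emph{Density.} Let $U\in\mathcal G$, and write $U(0)=e^{X_0}$ with $X_0\in\mathfrak g$. Let $\psi(\kk)\in[0,1]$ be a continuous radial cutoff, equal to one for $|\kk|\le\rho$ and zero for $|\kk|\ge\rho+\rho'$. The maps
\begin{equation}
U_r(\kk)=U\big(r\psi(\kk)\kk\big)\,U(0)^{-1},\qquad 0\le r\le1,
\end{equation}
equal one outside a ball and form a uniformly continuous path starting at $U_0=1$. For a fine partition of $[0,1]$, each factor $U_{r_{j+1}}U_{r_j}^{-1}$ has a continuous, compactly supported logarithm. So $U'=U_1e^{\psi X_0}$ belongs to $\mathcal S$.

The map $U'$ equals $U$ for $|\kk|\le\rho$ and equals one for $|\kk|\ge\rho+\rho'$. Hence
\begin{equation}
\|[U'-U,\beta]\|^2\le2\int_{|\kk|>\rho}\omega^\ell|[U,\beta]|^2\,d^3k+8\int_{\rho<|\kk|<\rho+\rho'}\omega^\ell\,d^3k .
\end{equation}
This tends to zero as $\rho\to\infty$ with $\rho'\to0$ sufficiently fast, so $\mathcal S=\mathcal G$. For $\mathcal G_\ve$ the construction is applied to the $SU(2)$-valued coefficient function $(u_0,\dots,u_3)$, and it preserves axial symmetry. This proves Theorem~1.

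\subsection{Reach prescribed states and spectra by a final ramp}\label{D}

We now prove Theorem~2. Necessity in (a) follows from Eq.~(\ref{E1}). In (b) it follows from Eq.~(\ref{E1}) and from Eq.~(\ref{ineq}), applied along a subsequence that converges almost everywhere.

For sufficiency in (a), fix a slow straight ramp from $0$ to $\va_f$, with propagator $V$. It will be applied after a closed pulse. Put $J_0=V^\dagger J_*V$. By Eq.~(\ref{E1}) for the ramp, $\|J_0-\beta\|<\infty$. Conjugation by $V$ preserves all the distances involved, so it is enough to approximate $J_0$ by closed pulses.

Suppose that $J_0$ is continuous. Since $\mathbb R^3$ is contractible, $J_0$ lifts through the bundle $G\to\mathcal O$ to a continuous $U$ with $J_0=U\beta U^\dagger$. Then $|[U,\beta]|=|J_0-\beta|$, so $U\in\mathcal G$. Theorem~1 provides propagators $U_n\to U$. The states
\[
U_n\beta U_n^\dagger=\beta+[U_n,\beta]U_n^\dagger
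\]
converge to $J_0$ uniformly on compact sets, and in norm by dominated convergence.

If $J_0$ is only measurable, first approximate it in norm by a map that takes finitely many values and equals $\beta$ outside a ball. Such a map is $e^X\beta e^{-X}$ with $X$ a $\mathfrak g$-valued simple function of bounded support. Approximate $X$ in norm by a continuous, compactly supported $X'$, and use $|e^X-e^{X'}|\le|X-X'|$. This reduces the problem to the continuous case.

For a field along $\ve$, the same proof applies to states $\sum_js_j\tau_j$ with axially symmetric unit vector $(s_1,s_2,s_3)$. The lift is then taken over the half-plane of $(\kk\cdot\ve,|\kk_\perp|)$, which is also contractible.

For (b), define
\begin{equation}
s_3=1-2f_*,\qquad s_1=\frac{s_3\cos\theta-(1-2F_*)}{\sin\theta},\qquad s_2=\sqrt{1-s_1^2-s_3^2},
\end{equation}
with $s_1=0$ if $\va_f=0$. Note that $\sin\theta>0$ for all $\kk$ if $\va_f\ne0$, and that Eq.~(\ref{ineq}) forces $f_*=F_*$ if $\va_f=0$. Equation~(\ref{ineq}) says precisely that $s_2$ is real. Thus $J_*=\sum_js_j\tau_j$ lies in $\mathcal O$, and by Eq.~(\ref{rel}) it has the distributions $f_*$ and $F_*$. It inherits continuity and axial symmetry from them. By Eq.~(\ref{dist}), $\|J_*-N_f\|<\infty$, and both $|\sqrt{f_n}-\sqrt{f_*}|$ and $|\sqrt{F_n}-\sqrt{F_*}|$ are at most $|J_n-J_*|/2$. So (b) follows from (a).

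For (c), let $\mathsf n_*$ have eigenvalues $\sin^2\vartheta_\pm$ for spin along $\pm\ve_3$. Choose a measurable right-handed orthonormal frame $\ve_1,\ve_2,\ve_3$, and set
\begin{equation}
\vu=\tfrac12(\vartheta_++\vartheta_-)\ve_1+\tfrac i2(\vartheta_+-\vartheta_-)\ve_2,\qquad
J_*=e^{Y(\vu)}\beta e^{-Y(\vu)} .
\end{equation}
The matrix $(\bm\sigma\cdot\vu)(\bm\sigma\cdot\vu)^\dagger$ has eigenvalues $\vartheta_\pm^2$ for spin along $\pm\ve_3$. The distribution of $J_*$ is the squared sine of its square root, which is $\mathsf n_*$. Finally, $\mathsf n=\mathsf m\mathsf m^\dagger$, where $\mathsf m$ consists of the first two rows of $(\beta-J)/2$. Part (a) and the Cauchy-Schwarz inequality then give (c).

\section{Comparison of the NAQVE in spinor and scalar QED}
\label{sec:four}

We restore $m$ and mark scalar quantities by a superscript $-$. The scalar mode function obeys $\ddot\phi+\omega_t^2\phi=0$ and equals $e^{-i\omega t}$ before the pulse. The final state is determined by $w=i\dot\phi/\phi$ at $t_f$, which has $\operatorname{Re}w>0$. The distributions of Ref.~\cite{HKS} become
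\begin{equation}\label{scalar}
f^-=\frac{|w-\omega|^2}{4\omega\operatorname{Re}w},\qquad
F^-=\frac{|w-\omega_f|^2}{4\omega_f\operatorname{Re}w},
\end{equation}
and the final vacuum is $w=\omega_f$. In contrast to Theorem~2, the values of $w$ at different momenta cannot be chosen independently.

\medskip\noindent\textbf{Theorem 3.} \emph{Consider a sequence of pulses with common $\va_f$ and $|\va(t)|\le a_{\max}$. Suppose that $w_n\to w_*$ almost everywhere on a ray $\kk=r\hat\kk$, $r>a_{\max}$. If $w_*=\omega_f$ on a subset of positive measure, then $w_*=\omega_f$ almost everywhere on the ray. For pulses along a fixed $\ve$, the same holds on each transverse half-line $\kk\cdot\ve={\rm const}$, $|\kk_\perp|>0$, with no bound on $\va$.}
\medskip

The proof uses the classical Weyl-Titchmarsh positivity argument. Continue $r$ into the quadrant $\operatorname{Re}r>a_{\max}$, $\operatorname{Im}r>0$. There
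\[
\operatorname{Im}\omega_t^2=2\operatorname{Im}r\,(\operatorname{Re}r-\hat\kk\cdot\va)>0,
\]
and the principal roots $\omega$ and $\omega_f$ are analytic with positive real part. The mode equation gives
\begin{equation}
\frac{d}{dt}\operatorname{Re}(i\dot\phi\bar\phi)=|\phi|^2\operatorname{Im}\omega_t^2\ge0 .
\end{equation}
The quantity $\operatorname{Re}(i\dot\phi\bar\phi)$ is initially positive, so $\phi$ never vanishes and $\operatorname{Re}w>0$. The functions $(w_n-m)/(w_n+m)$ are therefore analytic, bounded by one, and continuous up to the ray.

Map the quadrant conformally to the disc. A subsequence of the boundary values converges weak-$*$ to those of a bounded analytic function. By dominated convergence, the limit equals $(w_*-m)/(w_*+m)$ almost everywhere on the ray. Its difference from $(\omega_f-m)/(\omega_f+m)$ is bounded and analytic, and vanishes on a boundary set of positive measure. By the Riesz uniqueness theorem \cite{Duren}, the difference vanishes identically. For fixed polarization, use the variable $m^2+\kk_\perp^2$ in the upper half-plane, where $\operatorname{Im}\omega_t^2>0$ for any $\va$. This proves Theorem~3.

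The obstruction is visible in the two distributions. Let $\va_f\ne0$. Take a continuous, compactly supported $F_*^-\ge0$ that is positive somewhere in $|\kk|>a_{\max}$. The admissible real state
\[
w_*=\omega_f\Big(\sqrt{1+F_*^-}+\sqrt{F_*^-}\Big)^2
\]
has this adiabatic distribution, and it defines $f_*^-$ through Eq.~(\ref{scalar}). Wherever $\omega\ne\omega_f$, the pair $(f^-,F^-)$ determines $\operatorname{Re}w$ and $|w|$ continuously. Convergence of both distributions almost everywhere would thus force $w_n\to w_*$ almost everywhere, contradicting Theorem~3. Hence $(f_*^-,F_*^-)$ cannot be approached with $|\va|\le a_{\max}$, and the scalar analogue of Theorem~2(b) is false. The argument has no spinor counterpart, because $\vz$ is unbounded and may have poles.

We finally consider the out-of-phase behavior reported in Ref.~\cite{LL}. After the pulse, $J$ precesses about $N_f$ with frequency $2\omega_f$. Since $\beta-N_f\cos\theta$ anticommutes with $N_f$, its contribution to Eq.~(\ref{fF}) averages to zero. The time averages are
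\begin{equation}\label{avg}
\overline f=\zeta+(1-2\zeta)F,\qquad
\overline{f^-}=\zeta^-+(1+2\zeta^-)F^-,\qquad
\zeta^-=\frac{(\omega-\omega_f)^2}{4\omega\omega_f}.
\end{equation}
The scalar formula is due to Huet, Kim and Schubert \cite{HKS}, and the spinor one also follows directly from the relation in Ref.~\cite{LL}.

The terms $\zeta$ and $\zeta^-$ depend on the pulse only through $\va_f$. Take $\va_f=\Delta\ve$ with $\Delta>0$, and $\kk=k\ve$. Then $\theta=\arctan(k/m)-\arctan[(k-\Delta)/m]$, so $\zeta$ has a single maximum, at $k=\Delta/2$. At the same point $\omega=\omega_f$ and $\zeta^-=0$. The extrema of $\omega/\omega_f$ satisfy $k(k-\Delta)=m^2$, so $\zeta^-$ has two maxima, at
\begin{equation}
k=\frac\Delta2\pm\sqrt{m^2+\frac{\Delta^2}4}.
\end{equation}
A spinor peak thus sits at a scalar minimum between two scalar peaks, which is the pattern described in Ref.~\cite{LL}. It persists when $F$ and $F^-$ tend to zero, so no interference between turning points is needed to produce it.

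\section{SUMMARY AND DISCUSSION}
\label{sec:five}

We have reduced the spinor NAQVE for arbitrary polarization to an equation for one complex three-vector, and determined the closure of the set of states it can reach. This closure consists of all states on the orbit $\mathcal O$ with finite pair density, or with a finite higher moment when the weighted norm is used. Arbitrarily weak fields suffice. The relation between the NAQVE and the QVE is thereby complete: apart from this finiteness condition, Eq.~(\ref{ineq}) is the only restriction on the two spectra that is stable under small errors. In particular, the three-dimensional inverse problem for pair production has approximate solutions of any accuracy. In scalar QED an additional analytic constraint ties different momenta together.

Several limitations should be noted. The results are approximation theorems, and they do not assert that a given target is reached exactly. No bound on the pulse duration has been obtained. The pulses contain frequencies above $2m$, so the pairs are created resonantly rather than by tunneling. As in the NAQVE itself, backreaction and radiation are neglected.

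It remains open whether Theorem~2 holds with frequencies far below the pair threshold, and which single spectra $F^-$ can be approached in scalar QED. A quantitative version, giving the duration needed for a given accuracy, would also be useful for pulse design.

\appendix*
\section{Three estimates for the mode equations}

\emph{High momenta.} Consider a pulse of duration $T_p$ with $|\va|\le C_0$ and $|d^j\va/dt^j|\le C_j\lambda$ for all $j\ge1$, where $\lambda\le1$. Then, for every $n$,
\begin{equation}\label{E1}
|J(t_f)-N_f|\le C_n'\,\lambda\,T_p\,\omega^{-n},
\end{equation}
where $C_n'$ depends only on $n$, $m$ and the $C_j$. For a closed pulse the left side equals $|[U,\beta]|$.

This follows from the standard iterated diagonalization \cite{FW,Berry}. Transform the original Dirac Hamiltonian with $S_{\kk-\va(t)}$. Since $\omega_t$ is comparable to $\omega$, the result has the form $\omega_t\beta+D_j+O_j$ with $j=1$, where:
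\begin{itemize}
\item $D_j=O(\lambda/\omega)$ commutes with $\beta$;
\item $O_j=O(\lambda\omega^{-j})$ anticommutes with $\beta$;
\item all time derivatives obey bounds of the same order, and both terms vanish near $t_0$ and $t_f$.
\end{itemize}
Given this form for some $j$, transform with $e^\Xi$, where $\Xi=\beta O_j/(2\omega_t)$ is anti-Hermitian and $O(\lambda\omega^{-j-1})$. The commutator $[\Xi,\omega_t\beta]=-O_j$ cancels $O_j$. All other new terms, including $i(\partial_te^\Xi)e^{-\Xi}$, are $O(\lambda\omega^{-j-1})$ together with their time derivatives. This gives the form for $j+1$. The transformations $e^\Xi$ equal one at both ends, and at step $n$ only $O_n$ fails to commute with $\beta$. Hence $|J(t_f)-N_f|\le2\int|O_n|\,dt$, which is Eq.~(\ref{E1}).

\emph{Nonresonant intervals.} Let $i\dot x=Qy$ and $i\dot y=\bar Qx$ on $[t_1,t_2]$, with $x(t_1)=0$ and $|y(t_1)|=1$. Let $K$ be any antiderivative of $Q$ with $|K|\le1$. Then
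\begin{equation}\label{E2}
|x(t_2)|\le3\sup|K|+2\int_{t_1}^{t_2}|K|^2|Q|\,dt .
\end{equation}
Indeed, $\xi=x+iKy$ obeys $\dot\xi=K\bar Q\,\xi-iK^2\bar Q\,y$. Because $\operatorname{Re}(K\bar Q)=\frac12\,d|K|^2/dt$, the integrating factor has modulus at most $e^{1/2}<2$ on every subinterval. With $|y|\le1$, this gives $|\xi(t_2)|\le2|K(t_1)|+2\int|K|^2|Q|\,dt$, and Eq.~(\ref{E2}) follows.

\emph{Comparison of propagators.} Let $U$ and $U'$ be the propagators of Hermitian $H$ and $H'$ on $[t_1,t_2]$, and put $K(t)=\int_{t_1}^t(H-H')\,dt'$. Integrating $U'^\dagger U-1=-i\int U'^\dagger\dot KU\,dt$ by parts gives
\begin{equation}\label{E3}
|U-U'|\le\sup|K|\Big(1+\int_{t_1}^{t_2}(|H|+|H'|)\,dt\Big).
\end{equation}

\end{document}
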